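\documentclass[11pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\calI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A Central Limit Theorem for the SYK Model at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
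The Sachdev--Ye--Kitaev (SYK) model describes $N$ Majorana fermions coupled by random $q$-body interactions. Kamijima, Nakajima, Noda and Sasaya recently showed that its free energy has Gaussian fluctuations when the inverse temperature $\beta$ is small. We remove this restriction. For every even $q\geq4$ and every $\beta\neq0$, the partition function $Z_N(\beta)$ satisfies
\[
N^{q/2-1}\bigl(\log Z_N(\beta)-\E[\log Z_N(\beta)]\bigr)
\Longrightarrow \N\Bigl(0,\frac{q!}{2}\beta^2\ell_q'(\beta)^2\Bigr),
\]
where $\ell_q$ is the limiting pressure. The fluctuations remain Gaussian when $\beta$ grows as fast as $N^{(q-2)/4}$, up to a logarithmic factor, and when $q$ grows with $N$. For fixed $\beta$ and $q$, we also treat all i.i.d.\ standardized couplings with finite fourth moment $\mu_4$. The limiting variance is then multiplied by $(\mu_4-1)/2$.
\end{abstract}

\section*{Research process}

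This paper was written by an AI system. Its starting point is the question, left open in \cite{KNNS}, of whether the central limit theorem (CLT) proved there survives at low temperature. Unlike the proofs in \cite{KNNS}, ours have not been formalized in Lean. The only result on the SYK model that we use without proof is Theorem~\ref{thm:input}. The Gaussian approximation in Theorem~\ref{thm:expansion} does not depend on it.

\section{Introduction and main results}

\subsection{The SYK model}

The SYK model \cite{SY,Kitaev,MS} is a mean-field model of strongly interacting fermions. Much of its physical interest lies at low temperature, in the conformal regime $1\ll\beta\ll N$ and in the Schwarzian regime $\beta\gtrsim N$.

The leading order of the free energy is now understood. Its limit was found for small $\beta$ by Gamarnik, Pernice, Schmidhuber and Zlokapa \cite{GPSZ}, and for all $\beta$ by He \cite{He}. For universality of the leading order in the law of the couplings, see \cite{AGK}. Less is known about fluctuations. At a general temperature, the concentration estimate of Anschuetz, Chen, Kiani and King \cite{ACKK} gives $\Var\log Z_N(\beta)=O(N^{1-q/2})$. For small $\beta$ and Gaussian couplings, Kamijima, Nakajima, Noda and Sasaya \cite{KNNS} proved a CLT with variance of the much smaller order $N^{2-q}$. We show that this behavior holds at every temperature.

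Let $q,N$ be even integers with $4\leq q\leq N$. Let $\calI_N$ be the family of $q$-element subsets of $[N]\coloneqq\{1,\ldots,N\}$, and put
\[
d\coloneqq|\calI_N|=\binom Nq,\qquad \sigma_N^2\coloneqq\frac{(q-1)!}{N^{q-1}}.
\]
Take Hermitian matrices $\psi_1,\ldots,\psi_N$ of size $2^{N/2}$ such that
\begin{equation}\label{eq:clifford}
\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}\I .
\end{equation}
For a set $S=\{s_1<\cdots<s_k\}\subset[N]$ of even size, $\psi_S\coloneqq\ii^{k/2}\psi_{s_1}\cdots\psi_{s_k}$ is Hermitian and $\psi_S^2=\I$. For $x\in\R^{\calI_N}$, the Hamiltonian and the partition function are
\[
H_N(x)\coloneqq\sigma_N\sum_{I\in\calI_N}x_I\psi_I,\qquad
Z_N(\beta;x)\coloneqq\tr e^{-\beta H_N(x)},
\]
where $\tr\coloneqq2^{-N/2}\Tr$. Unless another argument is shown, they are evaluated at a standard Gaussian vector $G=(g_I)_{I\in\calI_N}$. Limits in $N$ are taken along even integers, and $\Longrightarrow$ denotes convergence in distribution.

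\subsection{Main results}

The limiting variance involves the annealed pressure, for which we rely on the following result.

\begin{theorem}[{\cite[Theorem~1.1]{He}, in the form of \cite[Proposition~4.2]{KNNS}}]\label{thm:input}
Fix an even $q\geq4$. There is an even convex function $\ell_q\in C^1(\R)$ such that, locally uniformly on $\R$,
\[
N^{-1}\log\E[Z_N(\beta)]\longrightarrow\ell_q(\beta),\qquad
N^{-1}\partial_\beta\log\E[Z_N(\beta)]\longrightarrow\ell_q'(\beta).
\]
Moreover, $\ell_q'(\beta)>0$ for $\beta>0$.
\end{theorem}

We write $\ell_q'(\infty)\coloneqq\lim_{\beta\to\infty}\ell_q'(\beta)$. This number is finite, and $-\ell_q'(\infty)$ is the limiting ground state energy per fermion; see \cite{He} or Section~\ref{sec:gaussian}. Our first theorem covers all fixed temperatures and a polynomial range of vanishing ones.

\begin{theorem}\label{thm:clt}
Fix an even $q\geq4$. There is $c_q>0$ with the following property. Suppose that $\beta_N\to\beta\in(0,\infty]$ and that, for all large $N$,
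\begin{equation}\label{eq:range}
0<\beta_N\leq c_q\,N^{(q-2)/4}(\log N)^{-q/2}.
\end{equation}
Then both
\[
\frac{N^{q/2-1}}{\beta_N}\left(\frac{Z_N(\beta_N)}{\E[Z_N(\beta_N)]}-1\right)
\quad\text{and}\quad
\frac{N^{q/2-1}}{\beta_N}\bigl(\log Z_N(\beta_N)-\E[\log Z_N(\beta_N)]\bigr)
\]
converge in distribution to $\N\bigl(0,\frac{q!}{2}\ell_q'(\beta)^2\bigr)$, and their variances converge to $\frac{q!}{2}\ell_q'(\beta)^2$.
\end{theorem}

Every positive constant sequence satisfies \eqref{eq:range}, and the symmetry $G\mapsto-G$ handles negative $\beta$. Hence Theorems~1.2 and~1.3 of \cite{KNNS} hold for all $\beta\neq0$. For $q\geq8$, the range \eqref{eq:range} includes sequences with $\beta_N\gg N$.

Theorem~\ref{thm:clt} follows from an estimate that is uniform in $N$, $q$ and $\beta$. Define
\[
Y_N\coloneqq\frac{Z_N(\beta)}{\E[Z_N(\beta)]},\qquad
A_N\coloneqq\frac\beta2\,\partial_\beta\log\E[Z_N(\beta)],\qquad
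Q_N(x)\coloneqq\frac1d\sum_{I\in\calI_N}(x_I^2-1),
\]
and abbreviate $Q_N=Q_N(G)$. We also set
\[
b\coloneqq|\beta|\sigma_N,\qquad \tau\coloneqq b^2\sqrt d,\qquad
\varepsilon^2\coloneqq\E[(A_NQ_N)^2]=\frac{2A_N^2}{d}.
\]
The small parameter of the paper is $\tau$. For fixed $q$, it is of order $\beta^2N^{1-q/2}$.

\begin{theorem}\label{thm:expansion}
There is an absolute constant $K$ such that, whenever
\begin{equation}\label{eq:hyp}
0<\tau\leq(K\log N)^{-q},
\end{equation}
we have $\varepsilon>0$ and
\begin{equation}\label{eq:expansion}
\E\bigl[(Y_N-1-A_NQ_N)^2\bigr]
+\E\bigl[(\log Z_N-\E[\log Z_N]-A_NQ_N)^2\bigr]\leq K^q\tau\,\varepsilon^2 .
\end{equation}
Consequently, along any sequences $\beta=\beta_N$ and $q=q_N\in\{4,6,\ldots,N-2\}$ satisfying \eqref{eq:hyp},
\begin{equation}\label{eq:standardized}
\frac{Z_N-\E[Z_N]}{\sqrt{\Var Z_N}}\Longrightarrow\N(0,1),\qquad
\frac{\log Z_N-\E[\log Z_N]}{\sqrt{\Var\log Z_N}}\Longrightarrow\N(0,1).
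\end{equation}
\end{theorem}

Since $\tau\leq\beta^2(q/N)^{q/2-1}$, any fixed $\beta\neq0$ satisfies \eqref{eq:hyp} for all $4\leq q\leq N/(\log N)^5$ once $N$ is large. This includes the double-scaled regime $q\asymp\sqrt N$. Note also that the same variable $Q_N$ appears at every temperature, so the fluctuations at different temperatures are asymptotically proportional.

Our last theorem describes how the fluctuations depend on the law of the couplings.

\begin{theorem}\label{thm:universality}
Fix an even $q\geq4$ and $\beta\neq0$. Let $\xi=(\xi_I)_{I\in\calI_N}$ be i.i.d., with a law independent of $N$ that has mean $0$, variance $1$ and fourth moment $\mu_4<\infty$. Then
\begin{equation}\label{eq:mean-universality}
\E[\log Z_N(\beta;\xi)]-\E[\log Z_N(\beta;G)]=O(N^{2-q}),
\end{equation}
and
\[
N^{q/2-1}\bigl(\log Z_N(\beta;\xi)-\E[\log Z_N(\beta;\xi)]\bigr)
\Longrightarrow\N\Bigl(0,\frac{q!}{4}(\mu_4-1)\beta^2\ell_q'(\beta)^2\Bigr),
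\]
with convergence of the variance. For $\mu_4=1$, the limit is the point mass at $0$.
\end{theorem}

\begin{remark}
For the partition function, some polynomial restriction on $\beta_N$ is necessary. Fix $q$ and suppose that $\beta_N\geq cN^{q/2-1}$ with $c>0$. By convexity and Theorem~\ref{thm:input}, $A_N\geq c'N\beta_N$ for large $N$. Proposition~\ref{prop:second} below then gives $\Var Y_N\geq\varepsilon^2\geq c''>0$. As $Y_N>0$, the standardized partition function is bounded below by a constant, so it has no standard Gaussian limit. We do not settle the range between \eqref{eq:range} and $N^{q/2-1}$. Nor do we prove a CLT for the ground state energy, for which there is numerical evidence \cite{GMV}.
\end{remark}

\begin{remark}
That the leading fluctuation comes from the overall scale of the couplings is familiar in the physics literature \cite{JV,BBNR}. Feng, Tian and Wei \cite{FTW} proved a CLT, with the same factor $\mu_4-1$, for linear eigenvalue statistics with a fixed test function. Such statistics probe the bulk of the spectrum, whereas $Z_N(\beta)$ is governed by energies of order $N$. For $q=4$ and small complex $\beta$, a variance bound of the right order was obtained in \cite[Lemma~B.8]{AACH}.
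\end{remark}

\subsection{Outline of the proofs and organization of the paper}

We begin as in \cite{KNNS}. Let $P_k$ be the projection onto the $k$-th Wiener chaos of $G$. Then
\[
Y_N-1=A_NQ_N+\mathcal R_N,\qquad \mathcal R_N\coloneqq\sum_{k\geq3}P_kY_N,
\]
and the task is to show that $\mathcal R_N$ is small compared with $\varepsilon$. In \cite{KNNS}, all the terms of $\mathcal R_N$ are bounded by those of a classical $q$-spin model, and the resulting series is exponentially large at low temperature. We split the sum at $k\approx\log N$ and use a new estimate on each part.

For the low orders, we prove the pointwise inequality
\[
|\partial_{I_1}\cdots\partial_{I_k}Z_N|\leq\frac{b^{k-2}}{k}\sum_{j=1}^k\partial_{I_j}^2Z_N .
\]
It compares each chaos directly with the second one. This matters when $\beta$ grows, because $\E[\partial_I^2Y_N]$ is then much smaller than its trivial bound $b^2$.

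For the high orders, we prove that for every value of the couplings
\[
\sum_{I_1,\ldots,I_k}|\partial_{I_1}\cdots\partial_{I_k}Z_N|^2\leq\bigl((Ck\log N)^{q/2}\tau\bigr)^kZ_N^2 .
\]
Bounding each term separately would give $(b^2d)^kZ_N^2$. The gain of nearly $\sqrt d$ for each derivative comes from the anticommutation relation. For $k=1$ such a gain is the basis of \cite{ACKK}, and a related one-insertion bound is used in \cite{BC}. We show that the gain can be repeated, whatever time evolution separates the insertions. A higher-order Poincar\'e inequality then controls the tail of $\mathcal R_N$.

Section~\ref{sec:chaos} recalls the chaos expansion. Sections~\ref{sec:low} and~\ref{sec:high} prove the two estimates above. Section~\ref{sec:main} deduces the theorems; for Theorem~\ref{thm:universality} we add a Lindeberg replacement and the Efron--Stein inequality.

\section{Polynomial chaos expansion}\label{sec:chaos}

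From now on $\beta\neq0$. We write $\partial_I$ for the derivative in the coupling indexed by $I$, and $\nabla^kf$ for the array $(\partial_{I_1}\cdots\partial_{I_k}f)_{I_1,\ldots,I_k\in\calI_N}$. The symbols $|\cdot|$, $\norm{\cdot}_p$ and $\norm{\cdot}_{S_p}$ denote the Euclidean norm, the $L^p(\mathbb P)$ norm and the Schatten norm defined with $\Tr$. Thus $\norm{\cdot}_{S_\infty}$ is the operator norm.

If $f$ is smooth and all its derivatives grow at most exponentially, Gaussian integration by parts gives the standard identities (see, e.g., \cite[Chapter~2]{NP})
\begin{equation}\label{eq:chaos}
\norm{P_kf}_2^2=\frac1{k!}\bigl|\E[\nabla^kf]\bigr|^2,\qquad
\E\bigl[|\nabla^kf|^2\bigr]=\sum_{j\geq k}\frac{j!}{(j-k)!}\norm{P_jf}_2^2 .
\end{equation}
They apply to $Z_N$ and to $\log Z_N$. The goal of this section is the following proposition. Its first assertion is \cite[Proposition~2.1]{KNNS}, and we include a short proof.

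\begin{proposition}\label{prop:second}
We have $P_1Y_N=0$ and $P_2Y_N=A_NQ_N$. The number $\chi\coloneqq b^{-2}\E[\partial_I^2Y_N]$ is positive, does not depend on $I$, and satisfies $\varepsilon^2=\tau^2\chi^2/2$. If $\tau\leq1$, then
\begin{equation}\label{eq:eps-lower}
\tau^2\leq18\,d\,\varepsilon^2 .
\end{equation}
\end{proposition}

For $a\in[N]$, let $\Theta_a$ be the map on $\R^{\calI_N}$ that reverses the sign of the coordinates $I\ni a$. Call $(I_1,\ldots,I_k)$ \emph{even} if each $a\in[N]$ belongs to an even number of the $I_j$.

\begin{lemma}[{cf.\ \cite[Lemma~2.2]{KNNS}}]\label{lem:parity}
Let $f$ be $Z_N$ or $\log Z_N$. Then $f\circ\Theta_a=f$ for all $a$, and $\E[\partial_{I_1}\cdots\partial_{I_k}f]=0$ unless $(I_1,\ldots,I_k)$ is even. Moreover, $\E[\partial_I^2f]$ does not depend on $I$, and
\[
P_1f=0,\qquad P_2f=\frac d2\,\E[\partial_I^2f]\,Q_N .
\]
\end{lemma}

\begin{proof}
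By \eqref{eq:clifford}, $\psi_aH_N(x)\psi_a=H_N(\Theta_ax)$, so $f\circ\Theta_a=f$. If $a$ lies in an odd number of the $I_j$, then $\partial_{I_1}\cdots\partial_{I_k}f$ changes sign under $\Theta_a$. Its mean vanishes because $\Theta_a$ preserves the law of $G$.

For a permutation $\pi$ of $[N]$, the matrices $\psi_{\pi(a)}$ also satisfy \eqref{eq:clifford}. As $N$ is even, the irreducible representation of these relations is unique, so one unitary conjugates each $\psi_a$ to $\psi_{\pi(a)}$. Hence $f$ is invariant under a signed permutation of the coordinates that sends $I$ to $\pi(I)$, and $\E[\partial_I^2f]$ is independent of $I$. Finally, no $1$-tuple is even, and $(I,J)$ is even only if $I=J$. Thus $P_1f=0$ and $P_2f=\frac12\sum_I\E[\partial_I^2f](g_I^2-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Since $Z_N(\beta;tx)=Z_N(t\beta;x)$, integration by parts gives
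\[
d\,\E[\partial_I^2Z_N]=\E[G\cdot\nabla Z_N]=\beta\,\partial_\beta\E[Z_N].
\]
Therefore $2A_N=db^2\chi$, and Lemma~\ref{lem:parity} yields the formulas for $P_1Y_N$, $P_2Y_N$ and $\varepsilon$. The function $\beta\mapsto\log\E[Z_N]$ is convex and vanishes at $0$. Also, $\E[Z_N]=\E[\tr\cosh(\beta H_N)]\geq1+db^2/2$. It follows that
\[
db^2\chi=2A_N\geq\log\E[Z_N]\geq\log\Bigl(1+\frac{db^2}2\Bigr)\geq\frac{db^2}{2+db^2}.
\]
If $\tau\leq1$, then $db^2\leq\sqrt d$. So $\chi\geq1/(3\sqrt d)$, which is \eqref{eq:eps-lower}.
\end{proof}

\section{Control of the low-order chaoses}\label{sec:low}

In this section we bound each chaos by a multiple of the second one.

\begin{proposition}\label{prop:low}
For every $\beta\neq0$ and $k\geq3$,
\[
\norm{P_kY_N}_2^2\leq\frac2{k!}\bigl((9k)^{q/2}\tau\bigr)^{k-2}\varepsilon^2 .
\]
\end{proposition}

The proof needs two lemmas. The first is the usual Duhamel formula, as in \cite[Lemma~3.2]{KNNS}. Let $\lambda_k$ be the uniform probability measure on $\Delta_k\coloneqq\{t\in[0,1]^k:t_1+\cdots+t_k=1\}$.

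\begin{lemma}\label{lem:duhamel}
Let $M,B_1,\ldots,B_k$ be Hermitian and $\rho=e^M/\Tr e^M$. Then
\begin{equation}\label{eq:duhamel}
\frac{\partial_{s_1}\cdots\partial_{s_k}\Tr e^{M+\sum_js_jB_j}\big|_{s=0}}{\Tr e^M}
=\frac1{k!}\sum_{\pi\in\mathfrak S_k}\int_{\Delta_k}
\Tr\bigl(\rho^{t_1}B_{\pi(1)}\cdots\rho^{t_k}B_{\pi(k)}\bigr)\,\lambda_k(\mathrm dt).
\end{equation}
The absolute value of this quantity is at most $\prod_j\norm{B_j}_{S_\infty}$.
\end{lemma}

\begin{proof}
The derivative of $\Tr e^M$ in the direction $B_k$ is $\Tr(e^MB_k)$. Apply the Dyson expansion to the remaining $k-1$ derivatives of $e^M$. This gives the sum of the integrals in \eqref{eq:duhamel} over the permutations fixing $k$, divided by $(k-1)!$. By cyclicity of the trace, this equals the average over $\mathfrak S_k$. The bound follows from H\"older's inequality, because $\norm{\rho^t}_{S_{1/t}}=1$.
\end{proof}

Below, $\rho\coloneqq e^{-\beta H_N}/\Tr e^{-\beta H_N}$ is the Gibbs state.

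\begin{lemma}\label{lem:comparison}
For $k\geq3$, any $I_1,\ldots,I_k\in\calI_N$ and any value of the couplings,
\[
|\partial_{I_1}\cdots\partial_{I_k}Z_N|\leq\frac{b^{k-2}}k\sum_{j=1}^k\partial_{I_j}^2Z_N .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, set
\[
C_I(s)\coloneqq\Tr(\rho^s\psi_I\rho^{1-s}\psi_I)=\norm{\rho^{s/2}\psi_I\rho^{(1-s)/2}}_{S_2}^2 .
\]
By \eqref{eq:duhamel}, $\partial_I^2Z_N=b^2Z_N\int_0^1C_I(s)\,\mathrm ds$. The function $z\mapsto\rho^{zs/2}\psi_I\rho^{z(1-s)/2}$ is analytic and bounded on the strip $0\leq\operatorname{Re}z\leq1$. Its $S_\infty$ norm is $1$ on $\operatorname{Re}z=0$, and its $S_2$ norm is $C_I(s)^{1/2}$ on $\operatorname{Re}z=1$. The three-lines theorem for Schatten norms \cite[Theorem~2]{Beigi} therefore gives
\begin{equation}\label{eq:interpolation}
\norm{\rho^{\theta s/2}\psi_I\rho^{\theta(1-s)/2}}_{S_{2/\theta}}\leq C_I(s)^{\theta/2},\qquad 0<\theta\leq1 .
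\end{equation}

Let $t\in\Delta_k$ have positive entries. Put $t_{k+1}=t_1$, $\theta_j=t_j+t_{j+1}$ and $s_j=t_j/\theta_j$. Then $\theta_j\leq1$ and $\sum_j\theta_j/2=1$. Using H\"older's inequality, \eqref{eq:interpolation} and the weighted arithmetic--geometric mean inequality, we obtain
\[
\bigl|\Tr(\rho^{t_1}\psi_{I_1}\cdots\rho^{t_k}\psi_{I_k})\bigr|
=\Bigl|\Tr\prod_{j=1}^k\rho^{t_j/2}\psi_{I_j}\rho^{t_{j+1}/2}\Bigr|
\leq\prod_{j=1}^kC_{I_j}(s_j)^{\theta_j/2}
\leq\sum_{j=1}^k\frac{\theta_j}2\,C_{I_j}(s_j).
\]
Under $\lambda_k$, the vector $t$ is distributed as $k$ independent standard exponential variables divided by their sum. Hence $s_j$ is uniform on $[0,1]$ and independent of $\theta_j$, and $\theta_j$ has mean $2/k$. So the right-hand side integrates to $k^{-1}\sum_j\int_0^1C_{I_j}(s)\,\mathrm ds$. This bound is symmetric in $I_1,\ldots,I_k$, and \eqref{eq:duhamel} completes the proof.
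\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Taking expectations in Lemma~\ref{lem:comparison} gives $|\E[\partial_{I_1}\cdots\partial_{I_k}Y_N]|\leq b^k\chi$. By Lemma~\ref{lem:parity}, only even tuples contribute to $\norm{P_kY_N}_2^2$. We count them as in \cite[Lemma~3.3]{KNNS}. If $\omega_1,\ldots,\omega_N$ are independent uniform signs, the number of even tuples is
\[
\E\Bigl[\Bigl(\sum_{I\in\calI_N}\prod_{a\in I}\omega_a\Bigr)^k\Bigr]\leq k^{qk/2}d^{k/2}.
\]
Here we used Bonami's inequality $\norm{p}_k\leq(k-1)^{q/2}\norm{p}_2$ for polynomials $p$ of degree $q$ in the signs \cite[Theorem~9.21]{OD}. By \eqref{eq:chaos} and Proposition~\ref{prop:second},
\[
\norm{P_kY_N}_2^2\leq\frac{\chi^2}{k!}\,k^{qk/2}\tau^k=\frac2{k!}\,k^q\,(k^{q/2}\tau)^{k-2}\varepsilon^2 .
\]
It remains to note that $k\leq3^{k-2}$ for $k\geq3$.
\end{proof}

\section{Control of the high-order chaoses}\label{sec:high}

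The main estimate of this section is deterministic and holds at every temperature.

\begin{proposition}\label{prop:high}
Let $C_0=16e^3$. For every $k\geq1$ and any value of the couplings,
\[
|\nabla^kZ_N|^2\leq\bigl((C_0k\log N)^{q/2}\tau\bigr)^kZ_N^2 .
\]
\end{proposition}

We prepare two lemmas. Let $\Gamma\coloneqq\psi_{[N]}$, a Hermitian involution that anticommutes with each $\psi_a$. A matrix is \emph{even} if it commutes with $\Gamma$. In this section, sums over $S$ run over the subsets of $[N]$ of even size. The corresponding $\psi_S$ form an orthogonal basis of the even matrices, and $\norm{\psi_S}_{S_2}^2=2^{N/2}$.

The first lemma bounds the squared expectations of Majorana monomials of all degrees together. For a single degree, such estimates are known \cite{HO,ACKK,Visconti}, and a two-copy argument for them is due to Leone and Bittel (see the account in \cite[Section~9.2]{TS}). We claim no novelty for the lemma, but give its short proof.

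\begin{lemma}\label{lem:generating}
Let $X\geq0$ be even with $\Tr X=1$. Then, for every $t\in\R$,
\[
\sum_St^{|S|}(\Tr X\psi_S)^2\leq(1+t^2)^{N/2}.
\]
\end{lemma}

\begin{proof}
Each $\psi_a\otimes\psi_a$ is a Hermitian involution. Hence
\[
U\coloneqq(1+t^2)^{-N/2}\prod_{a=1}^N(\I+\ii t\,\psi_a\otimes\psi_a)
\]
is unitary, and $|\Tr((X\otimes X)U)|\leq1$. Expand the product. A set of odd size contributes zero to this trace, because $X$ is even. A set $S$ of even size gives the term $t^{|S|}\psi_S\otimes\psi_S$ in the product. So the trace equals $(1+t^2)^{-N/2}\sum_St^{|S|}(\Tr X\psi_S)^2$.
\end{proof}

Take $t^2=q/N$ and use $d\geq(N/q)^q$. This gives $\sum_{I\in\calI_N}(\Tr X\psi_I)^2\leq(eN/q)^{q/2}\leq e^{q/2}\sqrt d$. An even Hermitian matrix has an orthonormal eigenbasis consisting of vectors $v$ for which $vv^*$ is even. Thus, by the Cauchy--Schwarz inequality, for all $x\in\R^{\calI_N}$,
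\begin{equation}\label{eq:lipschitz}
\norm{\beta H_N(x)}_{S_\infty}\leq L|x|,\qquad\text{where }L^2\coloneqq e^{q/2}\tau .
\end{equation}
In particular, $\log Z_N$ is $L$-Lipschitz, as observed in \cite{ACKK}.

The second lemma concerns the map $\mathcal T(X)\coloneqq\sum_{I\in\calI_N}\psi_IX\psi_I$. This map multiplies the trace by $d$. On positive matrices, it multiplies the $S_2$ norm by only about $\sqrt d$, up to a small error.

\begin{lemma}\label{lem:onestep}
Let $X\geq0$ be even and let $u\geq1$. Then
\[
\norm{\mathcal T(X)}_{S_2}\leq(e^3u^2)^{q/2}\sqrt d\,\norm{X}_{S_2}+2d\,e^{-qu^2/8}\Tr X .
\]
\end{lemma}

\begin{proof}
We may assume $\Tr X=1$. By \eqref{eq:clifford}, $\mathcal T(\psi_S)=\gamma_S\psi_S$ with $\gamma_S=\sum_I(-1)^{|I\cap S|}$. Setting $p_S\coloneqq2^{-N/2}(\Tr X\psi_S)^2$, we have
\[
\norm{X}_{S_2}^2=\sum_Sp_S,\qquad\norm{\mathcal T(X)}_{S_2}^2=\sum_S\gamma_S^2\,p_S .
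\]
We split the last sum according to the size of $r_S\coloneqq N-2|S|$.

The number $\gamma_S$ is the coefficient of $z^q$ in $(1-z)^{|S|}(1+z)^{N-|S|}$. Since $|1\pm z|\leq\exp(\pm\operatorname{Re}z+|z|^2/2)$, this polynomial is bounded in modulus by $\exp(|r_S||z|+N|z|^2/2)$. If $|r_S|\leq u\sqrt{qN}$, Cauchy's estimate on the circle $|z|=u^{-1}\sqrt{q/N}$ gives
\[
|\gamma_S|\leq e^{3q/2}u^q(N/q)^{q/2}\leq(e^3u^2)^{q/2}\sqrt d .
\]

For the other sets we use $|\gamma_S|\leq d$. Lemma~\ref{lem:generating} with $t=e^{-2y}$ shows that, for all real $y$,
\[
\sum_Sp_S\,e^{yr_S}\leq e^{yN}\Bigl(\frac{1+e^{-4y}}2\Bigr)^{N/2}=(\cosh2y)^{N/2}\leq e^{y^2N}.
\]
By Chernoff's bound, the sets with $|r_S|>u\sqrt{qN}$ have total weight at most $2e^{-qu^2/4}$. Adding the two contributions and taking square roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Put $u^2=8k\log N$ and $\Lambda\coloneqq(e^3u^2)^{q/2}\sqrt d$. Then $\Lambda\geq2$ and $e^{-qu^2/8}=N^{-qk}\leq d^{-k}$.

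We first insert unitary matrices between the $\psi_I$. Let $U_1,\ldots,U_k$ be even unitaries, and let $v$ be a unit eigenvector of $\Gamma$. Define $X_0=vv^*$ and $X_j=U_j\mathcal T(X_{j-1})U_j^*$. Each $X_j$ is even and positive semidefinite, with trace $d^j$. For $1\leq j\leq k$, Lemma~\ref{lem:onestep} gives
\[
\norm{X_j}_{S_2}\leq\Lambda\norm{X_{j-1}}_{S_2}+2d^{\,j-k}\leq\Lambda\norm{X_{j-1}}_{S_2}+2 .
\]
By induction, $\norm{X_j}_{S_2}\leq(2\Lambda)^j$. Therefore
\begin{equation}\label{eq:realtime}
\sum_{I_1,\ldots,I_k}\bigl|\langle v,U_k\psi_{I_k}\cdots U_1\psi_{I_1}v\rangle\bigr|^2
=\langle v,X_kv\rangle\leq(2\Lambda)^k .
\end{equation}

We now pass to powers of the Gibbs state. For $z\in\mathbb C^k$ and $t\in\Delta_k$, set
\[
V(z)\coloneqq\Bigl(\Tr\bigl(\rho^{z_1}\psi_{I_1}\cdots\rho^{z_k}\psi_{I_k}\bigr)\Bigr)_{I_1,\ldots,I_k},
\qquad \phi(t)\coloneqq\sup_{s\in\R^k}|V(t+\ii s)| .
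\]
Write $\rho$ as a convex combination of projections $vv^*$ onto common eigenvectors of $\rho$ and $\Gamma$. The matrices $\rho^{\ii s_j}$ are even unitaries, so \eqref{eq:realtime} and the triangle inequality give $\phi(1,0,\ldots,0)\leq(2\Lambda)^{k/2}$. By cyclicity of the trace, the same bound holds at every vertex of $\Delta_k$.

For $t,t'\in\Delta_k$ and $s\in\R^k$, the function $\zeta\mapsto V((1-\zeta)t+\zeta t'+\ii s)$ is analytic and bounded on the strip $0\leq\operatorname{Re}\zeta\leq1$. Its norm is at most $\phi(t)$ on one boundary line and at most $\phi(t')$ on the other. By the three-lines theorem, $\phi\leq\max\{\phi(t),\phi(t')\}$ on the segment joining $t$ to $t'$. Hence $\phi\leq(2\Lambda)^{k/2}$ on all of $\Delta_k$.

Permuting the indices of an array does not change its norm. So \eqref{eq:duhamel} yields $|\nabla^kZ_N|\leq b^k(2\Lambda)^{k/2}Z_N$. The proposition follows because $2\Lambda\leq(C_0k\log N)^{q/2}\sqrt d$.
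\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Gaussian couplings}\label{sec:gaussian}

Let $W\coloneqq\log Y_N$. By \eqref{eq:lipschitz} and Gaussian concentration \cite[Theorem~5.5]{BLM},
\begin{equation}\label{eq:concentration}
\E\bigl[e^{s(W-\E[W])}\bigr]\leq e^{s^2L^2/2}\quad(s\in\R),\qquad -\frac{L^2}2\leq\E[W]\leq0 .
\end{equation}
The bounds on the mean follow from the first inequality, Jensen's inequality and $\E[e^W]=1$.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Set $C_1=2\sqrt{C_0}$ and assume $K\geq e^4C_1$. In this proof, $C$ denotes absolute constants that do not depend on $K$. Under \eqref{eq:hyp}, we have $L\leq1$ and
\[
\eta\coloneqq(C_1\log N)^q\tau\leq e^{-4q}.
\]
Positivity of $\varepsilon$ is part of Proposition~\ref{prop:second}. Let $m\coloneqq3+\lceil\log N\rceil$, so that $m\leq4\log N$.

For $3\leq k<m$, we have $(9k)^{q/2}\tau\leq\eta$ and $k\leq3\cdot2^{k-3}$. Thus
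\[
\bigl((9k)^{q/2}\tau\bigr)^{k-2}\leq(9k)^{q/2}\tau\,\eta^{k-3}\leq27^{q/2}\tau\,(2^{q/2}\eta)^{k-3}\leq27^{q/2}\tau .
\]
Proposition~\ref{prop:low} then gives $\sum_{3\leq k<m}\norm{P_kY_N}_2^2\leq27^{q/2}\tau\varepsilon^2$.

For the remaining orders, we use \eqref{eq:chaos}, Proposition~\ref{prop:high} and \eqref{eq:concentration}:
\[
\sum_{k\geq m}\norm{P_kY_N}_2^2\leq\E\bigl[|\nabla^mY_N|^2\bigr]\leq\eta^m\,\E[Y_N^2]\leq e^2\eta^3N^{-4q}.
\]
By \eqref{eq:eps-lower} and $d\leq N^q$, we have $\eta^3\leq18(C_1\log N)^{3q}N^q\tau\varepsilon^2$. Combining the two ranges of $k$, we find
\begin{equation}\label{eq:remainder}
\norm{Y_N-1-A_NQ_N}_2^2=\norm{\mathcal R_N}_2^2\leq C^q\tau\varepsilon^2 .
\end{equation}

We turn to the logarithm. Put $D\coloneqq Y_N-1-W$. Since $\E[Y_N]=1$,
\begin{equation}\label{eq:log-decomposition}
\log Z_N-\E[\log Z_N]-A_NQ_N=\mathcal R_N-(D-\E[D]).
\end{equation}
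From \eqref{eq:concentration} we get $\norm{W}_4\leq CL$, $\norm{D}_4\leq C$ and $\mathbb P(|W|>1)\leq2e^{-1/(8L^2)}$. On the event $\{|W|\leq1\}$,
\[
0\leq D\leq W^2\leq2|W||Y_N-1|\leq2|W||A_NQ_N|+2|\mathcal R_N| .
\]
The variable $U_N\coloneqq A_NQ_N/\varepsilon=(2d)^{-1/2}\sum_I(g_I^2-1)$ has fourth moment $3+12/d\leq15$. Applying the Cauchy--Schwarz inequality on this event and on its complement, we obtain
\[
\norm{D}_2^2\leq C\bigl(L^2\varepsilon^2+\norm{\mathcal R_N}_2^2+e^{-1/(16L^2)}\bigr).
\]
By \eqref{eq:hyp}, $L^{-2}\geq(Ke^{-1/2}\log N)^q\geq32q\log N$. Hence $e^{-1/(32L^2)}\leq1/d$. We also have $e^{-1/(32L^2)}\leq CL^6$. Multiplying these two bounds and using \eqref{eq:eps-lower} gives
\[
e^{-1/(16L^2)}\leq C^q\tau^3/d\leq 18\,C^q\tau\varepsilon^2 .
\]
Thus $\norm{D}_2^2\leq C^q\tau\varepsilon^2$. Together with \eqref{eq:remainder} and \eqref{eq:log-decomposition}, this proves \eqref{eq:expansion} when $K$ is large enough.

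Finally, $K^q\tau\leq(\log N)^{-q}\to0$. So both $(Y_N-1)/\varepsilon$ and $(\log Z_N-\E[\log Z_N])/\varepsilon$ differ from $U_N$ by $o(1)$ in $L^2$. In particular, their variances tend to $1$. If $q\leq N-2$, then $d\to\infty$, and the classical CLT for $U_N$ gives \eqref{eq:standardized}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
If $c_q$ is small, \eqref{eq:range} implies \eqref{eq:hyp}. Set $h_N(s)\coloneqq N^{-1}\log\E[Z_N(s)]$. Since $d\sim N^q/q!$,
\[
\frac{N^{q-2}}{\beta_N^2}\,\varepsilon^2=\frac{N^q}{2d}\,h_N'(\beta_N)^2\sim\frac{q!}2\,h_N'(\beta_N)^2 .
\]
By Theorem~\ref{thm:expansion}, it is enough to prove that $h_N'(\beta_N)\to\ell_q'(\beta)$. For finite $\beta$, this is contained in Theorem~\ref{thm:input}.

Suppose that $\beta=\infty$, and put $e_N\coloneqq N^{-1}\E[\lambda_{\max}(-H_N)]$. For $s>0$,
\[
se_N-\tfrac12\log2\leq N^{-1}\E[\log Z_N(s)]\leq se_N .
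\]
At an inverse temperature $s\leq2\beta_N$ we have $L^2\leq4$. So \eqref{eq:concentration} gives $0\leq h_N(s)-N^{-1}\E[\log Z_N(s)]\leq2/N$, and therefore
\[
|h_N(s)-se_N|\leq1\qquad(0<s\leq2\beta_N).
\]
For each fixed $s$, it follows that $\limsup_N|e_N-\ell_q(s)/s|\leq1/s$. Hence $e_N$ converges to the finite limit $\lim_{s\to\infty}\ell_q(s)/s=\ell_q'(\infty)$. By convexity,
\[
\frac{h_N(\beta_N)}{\beta_N}\leq h_N'(\beta_N)\leq\frac{h_N(2\beta_N)-h_N(\beta_N)}{\beta_N}.
\]
Both bounds are $e_N+O(1/\beta_N)$, which completes the proof.
\end{proof}

\subsection{General couplings}

In this subsection $q$, $\beta$ and the law of $\xi_I$ are fixed, and constants may depend on them. Thus
\[
b^2\asymp N^{1-q},\qquad \tau^2=db^4\asymp N^{2-q}.
\]
Write $F(x)\coloneqq\log Z_N(\beta;x)$. A $k$-th derivative of $\log\Tr e^M$ is a fixed polynomial in the quantities \eqref{eq:duhamel}. So Lemma~\ref{lem:duhamel} bounds it by a constant $C_k$ times the product of the operator norms of the directions. With \eqref{eq:lipschitz}, we get, for multi-indices $\alpha$ and uniformly in $x$,
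\begin{equation}\label{eq:F-derivatives}
|\partial^\alpha F|\leq C_{|\alpha|}b^{|\alpha|}\quad(|\alpha|\geq1),\qquad
|\nabla\partial^\alpha F|\leq C_{|\alpha|}\sqrt\tau\,b^{|\alpha|}\quad(|\alpha|\geq0).
\end{equation}

We use Lindeberg's replacement method (see \cite{Chatterjee}). The sign symmetries $\Theta_a$ make the third-order term as small as the fourth-order term, so no assumption on the third moment is needed.

\begin{lemma}\label{lem:lindeberg}
Let $f$ be one of the functions $F$, $\tau^{-1}|\nabla F|^2$ and $b^{-2}\partial_I^2F$. Then
\[
|\E[f(\xi)]-\E[f(G)]|\leq C\tau^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}, $f\circ\Theta_a=f$ for all $a$. By \eqref{eq:F-derivatives} and the Leibniz rule, $|\partial^\alpha f|\leq Cb^{|\alpha|}$ for $1\leq|\alpha|\leq6$. Take $\xi$ and $G$ independent, and order $\calI_N$. Let $V^J$ be the vector whose coordinate $J'$ is $\xi_{J'}$ for $J'<J$, zero for $J'=J$, and $g_{J'}$ for $J'>J$. Replacing one coordinate at a time and applying Taylor's formula, we obtain
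\[
\E[f(\xi)]-\E[f(G)]=\sum_{J\in\calI_N}\Bigl(\frac{\E[\xi_J^3]}6\,\E[\partial_J^3f(V^J)]+O(b^4)\Bigr).
\]
Since $db^4=\tau^2$, it suffices to prove that $\E[\partial_J^3f(V^J)]=O(b^4)$.

Choose $a\in J$. Form $\widetilde V^J$ from $V^J$ by replacing $\xi_{J'}$ with $g_{J'}$ for all $J'<J$ that contain $a$. The law of $\widetilde V^J$ is invariant under $\Theta_a$, while $\partial_J^3f$ changes sign. Hence $\E[\partial_J^3f(\widetilde V^J)]=0$. As the first two moments agree, each replacement changes the mean of $\partial_J^3f$ by $O(b^6)$. There are at most $N^{q-1}=O(b^{-2})$ replacements, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universality}]
Lemma~\ref{lem:lindeberg} with $f=F$ gives \eqref{eq:mean-universality}. For the CLT, put $\kappa\coloneqq\E[\partial_I^2F(G)]=O(b^2)$. By Lemma~\ref{lem:parity}, $P_1F=0$ and $P_2F=\frac{d\kappa}2Q_N$. Applying the contraction $P_2$ in \eqref{eq:expansion} shows that $d\kappa/2\sim A_N$. Hence
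\begin{equation}\label{eq:kappa}
\frac{d\kappa}{N}\longrightarrow\beta\ell_q'(\beta).
\end{equation}

We first compute the mean square of the gradient. Express $\nabla^3F$ through the arrays $\nabla^kZ_N/Z_N$ with $k\leq3$. Proposition~\ref{prop:high} gives $|\nabla^3F|^2\leq C\tau^3(\log N)^{3q/2}=o(\tau^2)$. By \eqref{eq:chaos},
\[
0\leq\E\bigl[|\nabla F(G)|^2\bigr]-d\kappa^2=\sum_{k\geq3}k\norm{P_kF}_2^2\leq\E\bigl[|\nabla^3F(G)|^2\bigr]=o(\tau^2).
\]
Lemma~\ref{lem:lindeberg} now yields, uniformly in $I$,
\begin{equation}\label{eq:transfer}
\E\bigl[|\nabla F(\xi)|^2\bigr]=d\kappa^2+o(\tau^2),\qquad
\E[\partial_I^2F(\xi)]=\kappa+o(b^2).
\end{equation}

Let $\xi^I$ be the vector $\xi$ with coordinate $I$ set to zero. The variables $u_I\coloneqq\partial_IF(\xi^I)$ and $w_I\coloneqq\partial_I^2F(\xi^I)$ are independent of $\xi_I$. By \eqref{eq:F-derivatives},
\[
\partial_IF(\xi)=u_I+\xi_Iw_I+O(b^3\xi_I^2),\qquad
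\partial_I^2F(\xi)=w_I+O(b^3|\xi_I|).
\]
Since $db^6\mu_4=o(\tau^2)$ and $d\kappa^2=O(\tau^2)$, the relations \eqref{eq:transfer} become
\[
\sum_I\E[u_I^2+w_I^2]=d\kappa^2+o(\tau^2),\qquad \E[w_I]=\kappa+o(b^2).
\]
Expanding the square, we conclude that
\begin{equation}\label{eq:cavity}
\sum_I\E\bigl[u_I^2+(w_I-\kappa)^2\bigr]=o(\tau^2).
\end{equation}

Now set $\Phi(x)\coloneqq F(x)-\frac{d\kappa}2Q_N(x)$. Taylor's formula and \eqref{eq:F-derivatives} give
\[
\Phi(\xi)-\Phi(\xi^I)=\xi_Iu_I+\tfrac12\xi_I^2(w_I-\kappa)+O\bigl(b^2\xi_I^2\min\{1,b|\xi_I|\}\bigr).
\]
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} bounds $\Var\Phi(\xi)$ by $\sum_I\E[(\Phi(\xi)-\Phi(\xi^I))^2]$. Therefore
\[
\Var\Phi(\xi)\leq C\sum_I\E\bigl[u_I^2+(w_I-\kappa)^2\bigr]
+C\tau^2\,\E\bigl[\xi_I^4\min\{1,b^2\xi_I^2\}\bigr]=o(\tau^2),
\]
by \eqref{eq:cavity} and dominated convergence. In other words,
\[
N^{q/2-1}\Bigl(F(\xi)-\E[F(\xi)]-\frac\kappa2\sum_I(\xi_I^2-1)\Bigr)\longrightarrow0\quad\text{in }L^2 .
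\]
The summands $\xi_I^2-1$ are i.i.d., centered, and have variance $\mu_4-1$. By \eqref{eq:kappa}, $N^{q-2}d\kappa^2/4\to\frac{q!}4\beta^2\ell_q'(\beta)^2$. The classical CLT finishes the proof.
\end{proof}

\end{document}
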